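# A short proof of the self-similar limit for the growth-fragmentation eigenproblem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez, Doumic and Gabriel proved that, when the growth rate in the growth-fragmentation equation is multiplied by a small or large parameter, the rescaled principal eigenpair converges to that of a power-law problem. We give a short proof. After division by the eigenvalue, the equation becomes a balance between three probability measures. Two integrations then give all the required estimates, with constants that do not involve the eigenvalue, and Helly's theorem gives strong convergence. The same estimates prove uniqueness of the limit without the adjoint problem. The proof also removes a restriction on the exponents that is tacit in the original argument.

## 1. The theorem

### 1.1 Setting

Let $\tau$ be the growth rate, $\beta$ the division rate and $\kappa$ the fragmentation kernel. Put $h=\beta/\tau$. The hypotheses are those of [CDG]. Bounds on the coefficients are understood almost everywhere.

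* **(H1)** $\kappa(\cdot,y)$ is a probability measure on $[0,y]$, measurable in $y$. It satisfies $\int x\,\kappa(dx,y)=y/2$ and $\int x^2\kappa(dx,y)\le cy^2$, for a constant $c<1/2$.
* **(H2)** On compact subsets of $(0,\infty)$, the rates $\tau,\beta$ are bounded below by positive constants and $\beta$ is integrable. For some $r_0\ge0$, the function $x^{r_0}\tau$ is locally bounded on $[0,\infty)$. The functions $\tau^{\pm1},\beta^{\pm1}$ grow at most polynomially at infinity.
* **(H3)** $h$ is integrable near $0$, and $xh(x)\to\infty$ as $x\to\infty$.
* **(H4)** For some $C>0$ and $\bar\gamma\ge0$, we have $\kappa([0,x],y)\le C(x/y)^{\bar\gamma}$, and $x^{\bar\gamma}/\tau$ is integrable near $0$.

For $f\in L^1(0,\infty)$, define a measure $Kf$ on $[0,\infty)$ by
$$Kf(B)=\int_0^\infty\kappa(B,y)f(y)\,dy .$$
The operator $K$ preserves positivity and total mass. The eigenproblem is
$$(\tau v)'+(\theta+\beta)v=2K(\beta v).\tag{1}$$
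We extend all functions by $0$ to $x<0$ and read (1) in the sense of distributions on $\mathbb R$. This is the weak formulation of [DG], and it incorporates the boundary condition at $0$.

An **eigenpair** of $(\tau,\beta,\kappa)$ is a solution $(\theta,v)$ of (1) in which $\theta>0$, $v$ is a probability density, $\tau v$ is bounded, and $\int x^r\beta v<\infty$ for all $r\ge0$.

The objects in the theorem are defined by the existence result [DG, Theorem 1]. Under (H1)–(H4), for each $\alpha>0$, equation (1) with coefficients $(\alpha\tau,\beta,\kappa)$ has a solution $(\lambda_\alpha,U_\alpha)$ such that $\lambda_\alpha>0$, $U_\alpha$ is a probability density, and $x^r\tau U_\alpha$ is bounded for every $r\ge0$. This is an eigenpair, because $h$ is locally integrable on $[0,\infty)$ and grows at most polynomially. Existence for each fixed $\alpha$ is the only result about the equation that we quote.

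Fix $L\in\{0,\infty\}$ and assume:

* **(H5)** As $x\to L$, we have $\tau(x)\sim\tau_*(x):=\tau_0x^\nu$ and $\beta(x)\sim\beta_*(x):=\beta_0x^\gamma$, where $\tau_0,\beta_0>0$ and $\nu,\gamma\in\mathbb R$.

By (H3), $p:=1+\gamma-\nu$ is positive. Put $s=\alpha^{1/p}$ and
$$\tau_\alpha(x)=s^{-\nu}\tau(sx),\qquad \beta_\alpha(x)=s^{-\gamma}\beta(sx),\qquad \kappa_\alpha(B,y)=\kappa(sB,sy),$$
$$\theta_\alpha=s^{-\gamma}\lambda_\alpha,\qquad v_\alpha(x)=sU_\alpha(sx).$$
By a change of variables, $(\theta_\alpha,v_\alpha)$ is an eigenpair of $(\tau_\alpha,\beta_\alpha,\kappa_\alpha)$. These coefficients satisfy (H1)–(H3) with the same $c$. The last hypothesis is:

* **(H6)** For a.e. $y$, the measures $\kappa_\alpha(\cdot,y)$ converge weakly to a measure $\kappa_*(\cdot,y)$ as $\alpha\to L$.

Since these are probability measures on $[0,y]$, this is the same as the distributional convergence assumed in [CDG]. The limit coefficients $(\tau_*,\beta_*,\kappa_*)$ also satisfy (H1)–(H3).

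### 1.2 Statement

The theorem of [CDG] asserts convergence to *the* eigenpair of the limit problem, so it presupposes that there is one. We show that there is one exactly when

* **(N)** $\nu<1$, or $\kappa_*(\{0\},y)=0$ for a.e. $y$.

**Theorem 1.** *Assume (H1)–(H6) and (N). Then $(\tau_*,\beta_*,\kappa_*)$ has a unique eigenpair $(\theta_*,v_*)$, and $v_*>0$ on $(0,\infty)$. As $\alpha\to L$,*
$$\theta_\alpha\to\theta_*\qquad\text{and}\qquad\int_0^\infty x^r|v_\alpha-v_*|\,dx\to0\quad\text{for every }r\ge0 .$$

This is the main theorem of [CDG] (their Theorem 2) at full strength. Condition (N) loses nothing: when it fails, the limit problem has no eigenpair and $v_\alpha$ has no limit in $L^1$ (Proposition 4).

Moreover, (N) is automatic unless $L=\infty$ and $\bar\gamma=0$. Indeed, the bound $\kappa_\alpha([0,x),y)\le C(x/y)^{\bar\gamma}$ passes to the weak limit, so
$$\bar\gamma>0\quad\Longrightarrow\quad\kappa_*(\{0\},y)=0\ \text{ for a.e. }y.\tag{2}$$
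If $\bar\gamma=0$ and $L=0$, then (H4) gives $\nu<1$.

### 1.3 Previous work and what is new

The only earlier proof I know is the one in [CDG], which follows the method of [DG]. It uses three technical lemmas and four successive estimates:

1. a bound on high moments;
2. an absorption argument near $0$, to bound the eigenvalue;
3. a weighted $L^\infty$ bound, by Grönwall's lemma;
4. weighted $W^{1,1}$ bounds.

It then applies the Dunford–Pettis and Rellich–Kondrachov theorems. Uniqueness of the limit is quoted from [DG], where it relies on the adjoint eigenfunction. Later approaches to the eigenproblem, such as [BW] and [CGY], concern fixed coefficients, and [CCF] studies monotonicity in a parameter on a bounded size interval.

We keep the outline "compactness, then uniqueness", with the following changes.

* **One short lemma replaces the four estimates.** Testing against $x^r$ and the bound $\tau v\le2\theta$ both occur in [CDG], but in both computations the term $\theta v$ is discarded. We keep that term and insert the pointwise bound into the moment computation. The eigenvalue then cancels. No absorption argument near $0$, Grönwall lemma or weighted Sobolev bound is needed, and there is a single compactness step.
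* **Existence and uniqueness for the limit problem are proved.** Uniqueness follows from the same lemma, without the adjoint problem.
* **The range of exponents is complete.** The argument of [CDG] uses $\nu<1+\bar\gamma$, both to control the mass near $0$ and to solve the limit problem. This inequality implies (N), but for $L=\infty$ it does not follow from (H1)–(H6). For example, it fails for $\tau=1+x^2$, $\beta=x^2$ and the uniform kernel, a case covered by Theorem 1.

Sections 2 and 3 replace the proof in [CDG], including its technical lemmas. Section 4 replaces the quoted uniqueness theorem. Section 5 contains complements.

## 2. The estimate

Throughout, functions of bounded variation (BV) are taken right-continuous and zero on $x<0$.

Assume (H1)–(H3) and let $(\theta,v)$ be an eigenpair. By (1), $(\tau v)'$ is a finite measure, so $\tau v$ is BV. Its limit at infinity is $0$, because $\tau v\le x\beta v$ for large $x$ and $x\beta v$ is integrable. Integrating (1) therefore gives $\theta=\int\beta v$. Define the normalized flux and the law of the size at division by
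$$F=\frac{\tau v}{\theta},\qquad \mu=\frac{\beta v}{\theta}=hF.$$
Equation (1) becomes
$$F'+v+\mu=2K\mu.\tag{3}$$
Here $v$, $\mu$ and $K\mu$ all have mass one, and $\theta$ has disappeared.

We state the estimate for subsolutions, so that it can be reused in Section 4. Put $\delta=\frac12-c>0$.

**Lemma 2.** *Let $F\ge0$ be BV and let $v\ge0$ be integrable. Suppose that $\mu=hF$ is a probability density with finite moments of all orders, and that $F'+v+\mu\le2K\mu$ as measures on $\mathbb R$. Then*
$$F(x)+\int_0^xv\ \le\ 2K\mu([0,x])\ \le\ 2\qquad(x\ge0).\tag{4}$$
*If $r\ge2$ and $xh(x)\ge r/\delta$ for $x\ge A$, then*
$$\int_0^\infty x^r(v+\delta\mu)\ \le\ 2A^r.\tag{5}$$

*Proof.* Integration over $[0,x]$ gives (4).

Since $x^r\le y^{r-2}x^2$ on $[0,y]$, hypothesis (H1) gives $\int x^r\,dK\mu\le c\int x^r\mu$. Multiply the inequality for $F$ by $x^r$ and integrate by parts on $[0,R]$. Drop the boundary term $R^rF(R)\ge0$ and let $R\to\infty$. This gives
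$$\int x^r(v+2\delta\mu)\ \le\ \int rx^{r-1}F\ \le\ 2A^r+\delta\int x^r\mu .$$
The last step uses $F\le2$ on $[0,A]$ and $rF\le\delta x\mu$ on $[A,\infty)$. Subtracting $\delta\int x^r\mu$ gives (5). ∎

## 3. Proof of Theorem 1

Write $h_\alpha=\beta_\alpha/\tau_\alpha$ and $h_*=\beta_*/\tau_*$, so that $h_\alpha(x)=s^{1-p}h(sx)$. We need three elementary facts about the coefficients as $\alpha\to L$.

**(a)** *$\tau_\alpha\to\tau_*$ and $h_\alpha\to h_*$ uniformly on compact subsets of $(0,\infty)$.* This is (H5).

**(b)** *For each $\varepsilon>0$, we have $\int_0^\varepsilon h_\alpha\to\int_0^\varepsilon h_*<\infty$. If $\nu<1$ and $1/\tau$ is integrable near $0$, then also $\int_0^\varepsilon1/\tau_\alpha\to\int_0^\varepsilon1/\tau_*<\infty$.*

Indeed, $\int_0^\varepsilon h_\alpha=s^{-p}\int_0^{s\varepsilon}h$. Since $h$ is locally integrable on $[0,\infty)$ and $p>0$, the equivalence $h\sim h_*$ integrates to $\int_0^Xh\sim\int_0^Xh_*$ as $X\to L$. The same argument applies to $1/\tau$, with $1-\nu$ in place of $p$.

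**(c)** *For each $M$ there is $A$ such that $xh_\alpha(x)\ge M$ for all $x\ge A$ and all $\alpha$ near $L$.*

If $L=\infty$, then (H5) gives $b>0$ with $xh_\alpha(x)\ge bx^p$ for $x\ge1$ and large $s$. If $L=0$, then (H2), (H3) and (H5) give $b>0$ with $yh(y)\ge b\min(y^p,1)$ for $y>0$. Hence $xh_\alpha(x)\ge b\min(x^p,s^{-p})$, and $s^{-p}\to\infty$.

Now take any sequence $\alpha_n\to L$, and use the index $n$ for the corresponding objects. By Lemma 2 and (c), we have $0\le F_n\le2$, and each moment of $v_n+\mu_n$ is bounded for large $n$. Using the moment of order $r+2$, we get
$$\limsup_n\int_R^\infty x^r(v_n+\mu_n)\le C_rR^{-2}\qquad(r\ge0,\ R>0).\tag{6}$$

**Step 1: the flux.** By (3),
$$F_n(x)=2K_n\mu_n([0,x])-\int_0^x(v_n+\mu_n).$$
This is a difference of two nondecreasing functions with values in $[0,2]$. By Helly's selection theorem, along a subsequence, $F_n\to F$ a.e., where $F$ is BV and $0\le F\le2$.

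Put $\mu=h_*F$. By (a) and dominated convergence, $\mu_n=h_nF_n\to\mu$ in $L^1(\varepsilon,R)$ for all $0<\varepsilon<R$. The mass beyond $R$ is controlled by (6). The mass near $0$ is controlled by $\mu_n\le2h_n$ and (b). Hence $\mu_n\to\mu$ in $L^1(0,\infty)$. In particular $\int\mu=1$, so $F\not\equiv0$. By Fatou's lemma, all moments of $\mu$ are finite.

It follows that $K_n\mu_n\to K_*\mu$ weakly. Indeed, $K_n(\mu_n-\mu)\to0$ in total variation, and $K_n\mu\to K_*\mu$ weakly by (H6) and dominated convergence.

**Step 2: the eigenvalue.** Since $v_n=\theta_nF_n/\tau_n$ has mass one, Fatou's lemma gives
$$\liminf_n\frac1{\theta_n}=\liminf_n\int\frac{F_n}{\tau_n}\ \ge\ \int\frac F{\tau_*}>0 .$$
Along a further subsequence, $\theta_n\to\theta\in[0,\infty)$. Put $v=\theta F/\tau_*$. By (a), dominated convergence and (6),
$$x^rv_n\to x^rv\quad\text{in }L^1(\varepsilon,\infty),\qquad\text{for all }r\ge0,\ \varepsilon>0.\tag{7}$$

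**Step 3: no mass concentrates at the origin.** Suppose first that $K_*\mu(\{0\})=0$. By (4) and weak convergence, applied to the closed set $[0,\varepsilon]$,
$$\limsup_n\int_0^\varepsilon v_n\le2K_*\mu([0,\varepsilon])\xrightarrow[\varepsilon\to0]{}0 .$$
Otherwise, $\nu<1$ by (N) and $\bar\gamma=0$ by (2). Then $1/\tau$ is integrable near $0$ by (H4). So $v_n\le2\theta_n/\tau_n$ and (b) give
$$\limsup_n\int_0^\varepsilon v_n\le2\theta\int_0^\varepsilon\frac1{\tau_*}\xrightarrow[\varepsilon\to0]{}0 .$$
In both cases, the convergence (7) holds in $L^1(0,\infty)$. In particular $\int v=1$, and so $\theta>0$.

**Step 4: conclusion.** Each term of (3) converges in distributions on $\mathbb R$, so $F'+v+\mu=2K_*\mu$. Since $\theta F=\tau_*v$ and $\theta\mu=\beta_*v$, the pair $(\theta,v)$ is an eigenpair of the limit problem. By Lemma 3 below, it is the only one, and $v>0$. Thus every sequence $\alpha_n\to L$ has a subsequence converging to the same limit. This proves the theorem. ∎

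## 4. Uniqueness

We use the classical sliding argument for principal eigenfunctions (compare [BNV]), with Lemma 2 serving as the maximum principle outside a compact interval. The positivity step adapts [DG, Lemma 1], and the passage to a positive part is a form of Kato's inequality.

**Lemma 3.** *Under (H1)–(H3) there is at most one eigenpair, and its flux is positive on $(0,\infty)$.*

*Proof.* Take two eigenpairs, possibly equal, with $\theta_1\le\theta_2$ and normalized fluxes $F_1,F_2$. Put $a=(\theta_2+\beta)/\tau$ and $E(x)=\exp\int_1^xa$ for $x>0$. By (3),
$$F_1'+aF_1\ge2K(hF_1),\qquad F_2'+aF_2=2K(hF_2).$$

*Positivity.* We claim that a BV function $Z\ge0$, $Z\not\equiv0$, satisfying
$$Z'+aZ\ge2K(hZ)\tag{8}$$
on $(0,\infty)$ has a positive infimum on every compact subset of $(0,\infty)$.

By (8), $EZ$ is nondecreasing. So there is $b\ge0$ such that $Z=0$ on $(0,b)$ and $Z>0$ on $(b,\infty)$. If $b>0$, then (8) gives $K(hZ)((0,b))=0$. Hence $\kappa((0,b),y)=0$ for a.e. $y>b$, and for these $y$,
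$$cy^2\ge\int x^2\kappa(dx,y)\ge b\int x\,\kappa(dx,y)=\frac{by}2 .$$
This is false for $y$ close to $b$, since $c<1/2$. So $b=0$, and the claim follows from the monotonicity of $EZ$. In particular, it applies to $F_1$ and $F_2$.

*Sliding.* Choose $A$ such that $xh(x)\ge2/\delta$ for $x\ge A$. Then choose $0<\varepsilon<R$ such that
$$2\int_0^\varepsilon h+\frac{2A^2}{\delta R^2}<1.$$
Let $I=[\varepsilon,R]$ and $t=\sup_IF_2/F_1<\infty$. The function $Z=tF_1-F_2$ satisfies (8) on $\mathbb R$, and $\inf_IZ=0$. Thus $G=(-Z)_+$ vanishes on $I$, and $0\le G\le F_2$.

For $0<x<y$, inequality (8) shows that the increment of $-EZ$ from $x$ to $y$ is at most $2\int_{(x,y]}E\,dK(hG)$. This bound is nonnegative, and $u_+-w_+\le(u-w)_+$ for real $u,w$. So the increment of $EG$ obeys the same bound. At the origin, (8) gives $G(0)\le2K(hG)(\{0\})$. Since $h\le a$, we conclude that
$$G'+hG\ \le\ G'+aG\ \le\ 2K(hG)\qquad\text{on }\mathbb R.$$

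If $G\not\equiv0$, multiply it by a constant so that $\int hG=1$. Lemma 2, with $v=0$ and $r=2$, gives $G\le2$ and $\int x^2hG\le2A^2/\delta$. Therefore
$$1=\int_0^\varepsilon hG+\int_R^\infty hG\le2\int_0^\varepsilon h+\frac{2A^2}{\delta R^2}<1,$$
a contradiction. So $Z\ge0$. As $\inf_IZ=0$, the positivity claim forces $Z\equiv0$.

Finally, $\int hF_1=\int hF_2=1$ gives $t=1$, so $F_1=F_2$. Equation (3) then gives $v_1=v_2$, and hence $\theta_1=\theta_2$. ∎

## 5. Complements

We first show that (N) is necessary, and describe the limit when it fails. It does fail, for example, when $L=\infty$, $\tau=1+x$, $\beta=x$ and $\kappa(\cdot,y)$ gives masses $\frac14,\frac12,\frac14$ to the points $0,y/2,y$. These coefficients satisfy (H1)–(H6).

**Proposition 4.** *Assume (H1)–(H6), and suppose that (N) fails. Then the limit problem has no eigenpair. There are $\theta_*\in(0,\infty)$ and $v_*\ge0$ such that $\theta_\alpha\to\theta_*$ and $x^rv_\alpha\to x^rv_*$ in $L^1$ for every $r>0$. However, $\int v_*<1$, so $v_\alpha$ has no limit in $L^1$.*

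*Proof.* Here $\nu\ge1$, and $\kappa_*(\{0\},y)>0$ on a set of positive measure. An eigenpair of the limit problem would have $\mu>0$ by Lemma 3. Equation (3) at the origin would then give $F(0)=2K_*\mu(\{0\})>0$. But then $v=\theta F/(\tau_0x^\nu)$ would not be integrable near $0$.

Steps 1 and 2 of Section 3 do not use (N). They give subsequential limits $\theta,F,\mu,v$ that satisfy (3) on $(0,\infty)$, with $\int\mu=1$ and $\int v\le1$. Since $\int_0^\varepsilon x^rv_n\le\varepsilon^r$, the convergence (7) holds in $L^1(0,\infty)$ for every $r>0$.

We have $F\le x\mu$ for large $x$, so $F$ is integrable. Hence $F(\infty)=0$ and $RF(R)\to0$ along some sequence $R\to\infty$. Multiplying (3) by $x$, integrating and using (H1), we get
$$\int xv=\int F>0.\tag{9}$$
Thus $\theta>0$. Since $v=\theta F/(\tau_0x^\nu)$ is integrable and $\nu\geq 1$, it follows that $F(0)=0$.

The proof of Lemma 3 applies to any two such limits. It never uses $\int v=1$, and it uses the equation at the origin only to bound $G(0)$, which is now zero. So the limit is unique and $F>0$ on $(0,\infty)$. This gives convergence of the whole family. Finally, integrating (3) over $(0,\infty)$ gives $\int v=1-2K_*\mu(\{0\})<1$. ∎

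The eigenvalue limits of [CDG, Theorem 1] follow, whether or not (N) holds. Note that $\lambda_\alpha/\alpha$ is the eigenvalue for the coefficients $(\tau,\beta/\alpha,\kappa)$, denoted there by $\Lambda_{1/\alpha}$.

**Corollary 5.** *Under (H1)–(H6),*
$$\lim_{\alpha\to L}\lambda_\alpha=\lim_{x\to L}\beta(x),\qquad\lim_{\alpha\to L}\frac{\lambda_\alpha}{\alpha}=\lim_{x\to L}\frac{\tau(x)}x .$$

*Proof.* We have $\lambda_\alpha=s^\gamma\theta_\alpha$ and $\lambda_\alpha/\alpha=s^{\nu-1}\theta_\alpha$, with $s\to L$ and $\theta_\alpha\to\theta_*\in(0,\infty)$. This proves the first identity when $\gamma\ne0$ and the second when $\nu\ne1$.

If $\gamma=0$, then $\nu<1$, so (N) holds and $\theta_*=\int\beta_*v_*=\beta_0$. If $\nu=1$, then $xv_*=\theta_*F/\tau_0$. Identity (9), whose derivation is valid with or without (N), then gives $\theta_*=\tau_0$. ∎
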